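\documentclass[english]{amsart}
\usepackage{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Games and the evolution by an eigenvalue of the Hessian]
{Games and the evolution by an eigenvalue of the Hessian: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Blanc, Esteve and Rossi introduced a two-player zero-sum game for the Cauchy--Dirichlet problem
associated with
\[
u_t-\lambda_j(D^2u)=0
\]
in a bounded domain of $\R^N$. Their main theorem asserts that, under a geometric condition on the
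boundary, the values of the game converge uniformly to the unique viscosity solution. We give a short
proof in which a quadratic barrier replaces the probabilistic and equicontinuity estimates.

For $j=1$ and $j=N$ we obtain the theorem exactly as stated. For every $1<j<N$ we show that the
printed statement is false: the geometric condition does not ensure that a continuous solution exists.
For these $j$ we prove the theorem under the additional inequality that the original proof uses
tacitly, and also under two alternative assumptions, one of which is convexity. We include short
proofs of the results on the asymptotic behaviour.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain and let $Q=\Omega\times(0,+\infty)$. We are concerned with
\begin{equation}\label{eq.par}
\left\{\begin{array}{ll}
u_t-\lambda_j(D^2u)=0 & \text{in } Q,\\
u=g & \text{on } \partial\Omega\times(0,+\infty),\\
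u(\cdot,0)=u_0 & \text{in } \Omega,
\end{array}\right.
\end{equation}
where $\lambda_1\le\dots\le\lambda_N$ are the ordered eigenvalues of a symmetric matrix and $D^2$ is
the Hessian in $x$. The data $g$ and $u_0$ are continuous and agree on $\partial\Omega\times\{0\}$.

The stationary counterpart of \eqref{eq.par} is
\begin{equation}\label{eq.ell}
\lambda_j(D^2z)=0\quad\text{in }\Omega,\qquad z=g\quad\text{on }\partial\Omega .
\end{equation}
For $j=1$ it describes the convex envelope of $g$, see \cite{OS}. Harvey and Lawson \cite{HL} solved
it in smooth domains under a curvature condition, and Blanc and Rossi \cite{BR} approximated it by a
game. Blanc, Esteve and Rossi \cite{BER} adapted that game to \eqref{eq.par} as follows. (Our
references to \cite{BER,BR} are to the arXiv versions.)

Fix $\eps>0$ and a continuous function $h$ on $\R^{N+1}\setminus Q$ that extends $g$ and $u_0$. When
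the token is at $(x,t)\in Q$, Player I names a $j$-dimensional subspace $S$, Player II answers with a
unit vector $v\in S$, and a fair coin sends the token to one of the two points
$(x\pm\eps v,t-\eps^2/2)$. At the first position $(x_\tau,t_\tau)$ outside $Q$, Player I pays
$h(x_\tau,t_\tau)$ to Player II. A strategy is a rule that gives a player's choice as a function of
the history. The game has a value if the two quantities
\[
u^\eps_{\rm I}=\inf_{S_{\rm I}}\sup_{S_{\rm II}}\mathbb E\,[h(x_\tau,t_\tau)],\qquad
u^\eps_{\rm II}=\sup_{S_{\rm II}}\inf_{S_{\rm I}}\mathbb E\,[h(x_\tau,t_\tau)]
\]
agree for every initial position, where $S_{\rm I}$ and $S_{\rm II}$ range over the strategies. Put
\[
A_v\phi(x,t)=\tfrac12\phi\big(x+\eps v,t-\tfrac{\eps^2}2\big)
+\tfrac12\phi\big(x-\eps v,t-\tfrac{\eps^2}2\big),\qquad
M_\eps\phi=\inf_{\dim S=j}\ \sup_{v\in S,\,|v|=1}A_v\phi .
\]
The Dynamic Programming Principle of the game is
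\begin{equation}\label{DPP}\tag{DPP}
u^\eps=M_\eps u^\eps\quad\text{in }Q,\qquad u^\eps=h\quad\text{outside }Q.
\end{equation}

The geometric condition of \cite{BER,BR} is the following. The domain satisfies $(F_k)$ if each
$y\in\partial\Omega$ has a radius $r>0$ with this property: for every $\delta>0$ one can find a
$k$-dimensional subspace $T$, a unit vector $w$ and numbers $\lambda,\theta>0$ such that
\begin{equation}\tag{$F_k$}
\{x\in\Omega\cap B_r(y):\ \dist(x-y,T)<\lambda,\ \langle w,x-y\rangle<\theta\}\subset B_\delta(y).
\end{equation}

Theorem 1.1 of \cite{BER} asserts convergence of the game values under $(F_j)$ and $(F_{N-j+1})$.
Its proof, however, uses the bound $\langle x_n-y,w\rangle\ge-\eps$ for the positions $x_n$ of the
token. This presupposes that the part of $\Omega$ where the token moves lies on one side of the
hyperplane $y+w^\perp$, and in particular that
\begin{equation}\label{eq.support}
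\langle w,x-y\rangle\ge0\qquad\text{for all }x\in\ol\Omega\cap B_r(y)\cap(y+T).
\end{equation}
Condition $(F_k)$ does not say this. Inside $B_\delta(y)$ it lets $\Omega$ cross the hyperplane by
much more than $\theta$. We prove the theorem in the following form.

\begin{theorem}\label{teo.main}
The game has a value $u^\eps$, which is the only solution of \eqref{DPP}. Assume that $\Omega$
satisfies $(F_j)$ and $(F_{N-j+1})$, and that at least one of the following holds:
\begin{itemize}
\item[(a)] $j=1$ or $j=N$;
\item[(b)] in both conditions, $T$ can be chosen independently of $\delta$;
\item[(c)] $\Omega$ is convex;
\item[(d)] in both conditions, $T$ and $w$ can be chosen so that \eqref{eq.support} also holds.
\end{itemize}
Then \eqref{eq.par} has a unique viscosity solution $u\in C(\ol Q)$, and $u^\eps\to u$ as $\eps\to0$,
uniformly in $\ol\Omega\times[0,t_*]$ for every $t_*>0$.
\end{theorem}

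For $j\in\{1,N\}$ this is exactly \cite[Theorem 1.1]{BER}. For $1<j<N$ it has one more hypothesis
than the printed statement, and case (d) covers the situation that the original proof treats. Some
extra hypothesis is unavoidable, because the printed statement fails for each such $j$.

\begin{theorem}\label{teo.counter}
Let $1<j<N$. There is a bounded domain satisfying $(F_j)$ and $(F_{N-j+1})$ in which, for one of the
data $g=u_0=\pm|x|^2$, problem \eqref{eq.par} has no viscosity solution in $C(\ol Q)$.
\end{theorem}

The proof in \cite{BER} establishes asymptotic equicontinuity of $u^\eps$, using martingale bounds on
the exit point and the exit time together with a coupling of two games, and then applies a variant of
the Arzel\`a--Ascoli theorem. We need none of these steps. We show that the upper limit of $u^\eps$
satisfies the differential inequality in $Q$ and at the boundary points where it exceeds $h$, and we
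rule out the latter points by testing with a quadratic polynomial. The comparison principle, which
\cite{BER} also needs, then gives continuity, convergence and uniqueness at once.

The use of upper and lower limits is due to Barles and Perthame \cite{BP} and Barles and Souganidis
\cite{BS}, and Lemma \ref{lem.limit} is their argument. For its use with dynamic programming
principles see \cite{dTMP} and the recent general framework \cite{dTRR}. We do not invoke the abstract
theorem of \cite{BS}, since it assumes a comparison principle for relaxed boundary conditions, and
here that is the whole difficulty. Passing from relaxed to pointwise boundary values is also a
familiar step, see for instance \cite{G}, and quadratic barriers for \eqref{eq.ell} in smooth domains
appear in \cite[Section 2]{BR}, following \cite{HL}. What we add is the construction of barriers from
$(F_k)$, with no smoothness or curvature, and the counterexample.

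Explicit barriers also give the two results on large times, \cite[Theorems 1.2 and 1.3]{BER}, without
eigenfunctions.

\begin{theorem}\label{teo.asymp}
Let $\ol\Omega\subset B_R(0)$, let $g$ be independent of $t$, and let $u\in C(\ol Q)$ solve
\eqref{eq.par}. Then \eqref{eq.ell} has a unique solution $z\in C(\ol\Omega)$, and
\[
\|u(\cdot,t)-z\|_\infty\le2\|u_0-z\|_\infty\,e^{-t/R^2}.
\]
If $g$ is the restriction of an affine function and $t\ge R^2/2$, then $u(\cdot,t)\le z$ when $j<N$,
and $u(\cdot,t)\ge z$ when $j>1$.
\end{theorem}

Section \ref{sec.games} contains the whole proof of Theorem \ref{teo.main}. Section \ref{sec.asymp}
treats large times, and Section \ref{sec.counter} gives the counterexample.

\section{Games}\label{sec.games}

\subsection{Viscosity solutions and comparison}

We write $\xi=(x,t)$. Note that $\partial Q$ is exactly the set where the data are prescribed. We will
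often use the Courant--Fischer formula
\[
\lambda_j(X)=\min_{\dim S=j}\ \max_{v\in S,\,|v|=1}\langle Xv,v\rangle
\]
and the identity $-\lambda_j(-X)=\lambda_{N-j+1}(X)$.

\begin{definition}
An upper semicontinuous function $U:\ol Q\to\R$ is a \emph{subsolution} if
$\phi_t\le\lambda_j(D^2\phi)$ at every point of $Q$ where $U-\phi$ has a local maximum, for all
$\phi\in C^2$. A lower semicontinuous function is a \emph{supersolution} if the opposite inequality
holds at local minima. A \emph{solution} is a function that is both.
\end{definition}

The next lemma is standard, see \cite[Theorem 8.2]{CIL}. We recall how it follows from the theorem on
sums.

\begin{lemma}\label{lem.comp}
If $U$ is a subsolution, $W$ is a supersolution and $U\le W$ on $\partial Q$, then $U\le W$ in $Q$.
\end{lemma}

\begin{proof}
Suppose not. For $t_*$ large and $\gamma>0$ small, $\tilde U=U-\gamma/(t_*-t)$ exceeds $W$ somewhere
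in $\Omega\times(0,t_*)$. Set $\tilde U=-\infty$ at $t=t_*$ and maximize
$\tilde U(\xi)-W(\zeta)-\frac\alpha2|\xi-\zeta|^2$ over $\xi,\zeta\in\ol\Omega\times[0,t_*]$. Along a
sequence $\alpha\to\infty$, the maximizers $\xi$ and $\zeta$ tend to a common point where
$\tilde U>W$. Hence they lie in $\Omega\times(0,t_*)$ for some $\alpha$.

At such an interior maximum, \cite[Theorem 3.2]{CIL} provides symmetric matrices $X\le Y$ of order
$N+1$ such that, with $q=\alpha(\xi-\zeta)$, the pair $(q,X)$ is in the closed second order superjet
of $\tilde U$ at $\xi$ and $(q,Y)$ is in the closed second order subjet of $W$ at $\zeta$. Their
spatial blocks $X'\le Y'$ then satisfy
$q_{N+1}+\gamma/t_*^2\le\lambda_j(X')\le\lambda_j(Y')\le q_{N+1}$, which is impossible.
\end{proof}

\subsection{Existence through the game}

\begin{lemma}\label{lem.value}
There is exactly one solution $u^\eps$ of \eqref{DPP}, and $u^\eps=u^\eps_{\rm I}=u^\eps_{\rm II}$.
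The family $\{u^\eps\}_{\eps\le1}$ is locally uniformly bounded.
\end{lemma}

\begin{proof}
Each round lowers $t$ by $\eps^2/2$, so \eqref{DPP} defines $u^\eps(x,t)$ by recursion on
$n=\lceil2t/\eps^2\rceil$. By the same recursion, for $\eps\le 1$ the values of $|u^\eps|$ in
$\Omega\times(0,t_*]$ are bounded by the maximum of $|h|$ on
$\{\dist(x,\Omega)\le1,\ -1\le t\le t_*\}\setminus Q$.

A game that starts at $(x,t)$ lasts at most $n$ rounds. Once the strategies are fixed, expectations
are therefore finite sums, and no question of measurability arises. Let $\gamma>0$. At each position,
Player I can choose $S$ so that $A_vu^\eps\le u^\eps+\gamma$ for all unit $v\in S$. Then each round
raises the expected value of $u^\eps$ at the token by at most $\gamma$. Since $u^\eps=h$ at the final
position, $u^\eps_{\rm I}\le u^\eps+n\gamma$. Likewise, Player II can answer every $S$ with a $v$ such
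that $A_vu^\eps\ge u^\eps-\gamma$, so $u^\eps_{\rm II}\ge u^\eps-n\gamma$. As
$u^\eps_{\rm II}\le u^\eps_{\rm I}$ and $\gamma$ is arbitrary, the three functions coincide.
\end{proof}

The operator $M_\eps$ is monotone and commutes with the addition of constants. For $\phi\in C^2$, the
formulas of Taylor and Courant--Fischer give, locally uniformly,
\begin{equation}\label{eq.cons}
M_\eps\phi-\phi=\frac{\eps^2}{2}\big(\lambda_j(D^2\phi)-\phi_t\big)+o(\eps^2).
\end{equation}
For $\xi\in\R^{N+1}$ define
\[
\ol u(\xi)=\limsup_{\eps\to0,\ \zeta\to\xi}u^\eps(\zeta),\qquad
\ul u(\xi)=\liminf_{\eps\to0,\ \zeta\to\xi}u^\eps(\zeta).
\]
These functions are locally bounded and are upper and lower semicontinuous respectively. Both equal $h$
outside $\ol Q$.

\begin{lemma}\label{lem.limit}
Let $\phi\in C^2$, and let $\ol u-\phi$ have a local maximum relative to $\ol Q$ at $\xi_0$. If
$\xi_0\in Q$, or if $\xi_0\in\partial Q$ and $\ol u(\xi_0)>h(\xi_0)$, then
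$\phi_t\le\lambda_j(D^2\phi)$ at $\xi_0$.
\end{lemma}

\begin{proof}
Since $\ol u=h$ outside $\ol Q$ and $h$ is continuous, in both cases $\xi_0$ is a local maximum point
in $\R^{N+1}$. After adding $|\xi-\xi_0|^4$ to $\phi$, it is the only maximum point in a closed ball
$B$ centered at $\xi_0$. Take $\eps_n\to0$ and $\zeta_n\to\xi_0$ with
$u^{\eps_n}(\zeta_n)\to\ol u(\xi_0)$, and choose $\xi_n\in B$ such that
\begin{equation}\label{eq.almost}
u^{\eps_n}-\phi\le(u^{\eps_n}-\phi)(\xi_n)+\eps_n^3\qquad\text{in }B.
\end{equation}
Evaluating at $\zeta_n$, we see that every limit point of $\xi_n$ maximizes $\ol u-\phi$ in $B$. Thus
$\xi_n\to\xi_0$ and $u^{\eps_n}(\xi_n)\to\ol u(\xi_0)$. In both cases this forces $\xi_n\in Q$ for
large $n$. Now \eqref{DPP} and \eqref{eq.almost} give
$\phi(\xi_n)\le M_{\eps_n}\phi(\xi_n)+\eps_n^3$, and \eqref{eq.cons} finishes the proof.
\end{proof}

The geometry of $\Omega$ enters only through the next lemma. Its last step is the finite-dimensional
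case of a classical fact from Choquet theory: a continuous function agrees with its concave envelope at
extreme points, see \cite{Ph}.

\begin{lemma}\label{lem.poly}
Under the hypotheses of Theorem \ref{teo.main}, let $k\in\{j,N-j+1\}$ and $y\in\partial\Omega$. There
is $r>0$ such that, for every $\eta>0$, some polynomial $p$ of degree at most two satisfies
\begin{equation}\label{eq.poly}
\lambda_k(D^2p)\le0,\qquad p(y)\le\eta,\qquad
p(x)\ge|x-y|^2\quad\text{in }\ol\Omega\cap\ol B_r(y).
\end{equation}
\end{lemma}

\begin{proof}
We may take $y=0$. In case (a) it is enough to treat $k=N$, because $\lambda_1\le\lambda_N$. Let $r$
be half the radius in $(F_k)$ and write $K_T=\ol\Omega\cap\ol B_r\cap T$. Approximating points of $K_T$
by points of $\Omega$, we see that the $T$, $w$, $\theta$ associated with $\delta$ satisfy
\begin{equation}\label{eq.slice}
\langle w,x\rangle\ge\theta\qquad\text{for all }x\in K_T\text{ with }|x|>\delta .
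\end{equation}
It suffices to find a $k$-dimensional subspace $T$ and an affine function $\ell$ with
\[
\ell(0)\le\eta,\qquad \ell(x)>|x|^2\quad\text{on }K_T .
\]
Indeed, the compact set $\{x\in\ol\Omega\cap\ol B_r:\ell(x)\le|x|^2\}$ is then disjoint from $T$. So
$p=\ell+L\dist(\cdot,T)^2$, whose Hessian vanishes on $T$, satisfies \eqref{eq.poly} for large $L$.

In case (d), take $2\delta^2=\eta$ and $\ell(x)=\eta+r^2\langle w,x\rangle/\theta$.

In the other cases there is a $T$ such that $0$ is not a convex combination of points of
$K_T\setminus\{0\}$. In case (b), and in case (a), where $T=\R^N$, this follows from \eqref{eq.slice}
with $\delta$ smaller than the norms of the finitely many points involved. In case (c), convexity shows
that $V=\{v:\pm sv\in\ol\Omega\text{ for some }s>0\}$ is a subspace, and that
$V\cap\ol B_\rho\subset\ol\Omega$ for some $\rho\in(0,r)$. Take the $T$ associated with some
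$\delta<\rho$. Since \eqref{eq.slice} cannot hold for both $x$ and $-x$, we have $T\cap V=\{0\}$, so
$0$ is an extreme point of the convex set $K_T$.

For such a $T$, the point $(0,\eta)$ is not in the convex hull of $\{(x,|x|^2):x\in K_T\}$, which is
compact. Separating them, we find $a\in\R^N$ and $\beta,c\in\R$ with
\[
\langle a,x\rangle+\beta|x|^2<c<\beta\eta\qquad\text{for all }x\in K_T .
\]
The choice $x=0$ shows that $\beta>0$, and we take $\ell(x)=(c-\langle a,x\rangle)/\beta$.
\end{proof}

\begin{lemma}\label{lem.bdry}
Under the hypotheses of Theorem \ref{teo.main}, $\ol u\le h$ on $\partial Q$.
\end{lemma}

\begin{proof}
Fix $\xi_0=(y,s)\in\partial Q$ and $\gamma>0$. Let $K=\ol Q\cap\ol B_\rho(\xi_0)$, with $\rho\in(0,1)$
so small that $h\le h(\xi_0)+\gamma$ on $K\cap\partial Q$. If $s>0$, then $y\in\partial\Omega$, and we
also require $\rho\le r$, the radius of Lemma \ref{lem.poly} for $k=j$. Choose $C$ with
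$C\rho^2>2\sup_K|\ol u|+\gamma$, and put
\[
b(x,t)=\begin{cases}
|x-y|^2+t^2+3t & \text{if } s=0,\\
2p(x)-|x-y|^2+(t-s)^2 & \text{if } s>0,
\end{cases}
\]
where $p$ satisfies \eqref{eq.poly} with $k=j$ and $\eta=\gamma/(2C)$. Then
\[
Cb(\xi_0)\le\gamma,\qquad b\ge|\xi-\xi_0|^2\ \text{ in }K,\qquad b_t>\lambda_j(D^2b)\ \text{ in }K.
\]
The last inequality reads $2t+3>2$ when $s=0$. When $s>0$ it follows from
$b_t\ge-2\rho>-2\ge\lambda_j(D^2b)$.

Let $\xi_1$ maximize $\ol u-Cb$ over $K$. Comparing with the value at $\xi_0$, we get
\[
\ol u(\xi_1)-C|\xi_1-\xi_0|^2\ge\ol u(\xi_0)-\gamma .
\]
By the choice of $C$ we have $|\xi_1-\xi_0|<\rho$, so $\xi_1$ is a local maximum point relative to
$\ol Q$. Lemma \ref{lem.limit} with $\phi=Cb$ leaves only the possibility that $\xi_1\in\partial Q$
and $\ol u(\xi_1)\le h(\xi_1)$. Hence $\ol u(\xi_0)\le h(\xi_1)+\gamma\le h(\xi_0)+2\gamma$, and we
let $\gamma\to0$.
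\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.main}]
The first assertion is Lemma \ref{lem.value}. By Lemmas \ref{lem.limit} and \ref{lem.bdry}, $\ol u$ is
a subsolution and $\ol u\le h$ on $\partial Q$.

The functions $-u^\eps$ solve \eqref{DPP} with datum $-h$ and operator $\phi\mapsto-M_\eps(-\phi)$.
This operator is monotone, commutes with the addition of constants, and satisfies \eqref{eq.cons} with
$N-j+1$ in place of $j$. The proofs of the two lemmas therefore apply to it, now with $k=N-j+1$. They
show that $\ul u$ is a supersolution and $\ul u\ge h$ on $\partial Q$.

Lemma \ref{lem.comp} gives $\ol u\le\ul u$, and the reverse inequality is trivial. So $u=\ol u=\ul u$
is continuous on $\ol Q$ and solves \eqref{eq.par}. It is unique by Lemma \ref{lem.comp}. Finally,
$u^{\eps_n}(\xi_n)-u(\xi_n)\to0$ whenever $\eps_n\to0$ and $\xi_n$ converges in $\ol Q$. This is
uniform convergence on compact subsets of $\ol Q$.
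\end{proof}

\begin{remark}
The conclusion of Theorem \ref{teo.main} thus holds in every bounded domain that admits the
polynomials \eqref{eq.poly}. In particular, one may use (b) at some boundary points and (d) at the
others. We do not claim that the existence of these polynomials is necessary.
\end{remark}

\section{Asymptotic behaviour}\label{sec.asymp}

Adding a multiple of the identity to a matrix shifts all its eigenvalues by the same amount. This is
all that exponential decay requires.

\begin{lemma}\label{lem.decay}
Let $\Omega\subset B_R(0)$ and $C\ge0$. Let $U$ be a subsolution and $W$ a supersolution, with
$U\le W$ on $\partial\Omega\times(0,+\infty)$ and $U\le W+C$ on $\ol\Omega\times\{0\}$. Then
$U\le W+2Ce^{-t/R^2}$ in $\ol Q$.
\end{lemma}

\begin{proof}
Let $E=e^{-t/R^2}(2-|x|^2/R^2)$ and $\kappa=2R^{-2}e^{-t/R^2}$. Then $D^2E=-\kappa I$ and
$E_t\ge-\kappa$, so $U-CE$ is a subsolution. On $\ol Q$ we have $e^{-t/R^2}\le E\le2e^{-t/R^2}$. Hence
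$U-CE\le W$ on $\partial Q$, and Lemma \ref{lem.comp} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.asymp}]
Comparison with constants gives $|u|\le\|u_0\|_\infty$. Applying Lemma \ref{lem.decay} to $u$ and its
time translates, we get
\[
\|u(\cdot,t+s)-u(\cdot,t)\|_\infty\le4\|u_0\|_\infty e^{-t/R^2}\qquad\text{for all }s,t\ge0 .
\]
So, as $s\to\infty$, the translates $u(x,t+s)$ converge uniformly to a continuous function $z(x)$.
Uniform limits of viscosity solutions are viscosity solutions \cite[Section 6]{CIL}, and therefore $z$
solves \eqref{eq.ell}. Lemma \ref{lem.decay}, applied to $u$ and any continuous solution of
\eqref{eq.ell}, gives the stated estimate, and with it the uniqueness of $z$.

If $g$ is affine, so is $z$. We use a variant of the radial barrier of \cite{BER}. Let
$\psi=(R^2-|x|^2-2t)_+$ and $W=z+C\psi^3$, with $C>0$ so large that $W(\cdot,0)\ge u_0$. Then
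$W\in C^2$ and
\[
W_t=-6C\psi^2,\qquad D^2W=-6C\psi^2I+24C\psi\,x\otimes x .
\]
For $j<N$ this shows that $W$ is a solution. Hence $u\le W$, and $W=z$ for $t\ge R^2/2$. For $j>1$ we
apply the same argument to $-u$.
\end{proof}

\section{A counterexample}\label{sec.counter}

We now prove Theorem \ref{teo.counter}. Replacing $u$ by $-u$ if necessary, we assume that
$N-j+1\le j<N$. Then $(F_j)$ implies $(F_{N-j+1})$, by passing to a subspace of $T$. Write
\[
x=(x',x'',s,x_N)\in\R^{N-j}\times\R^{j-2}\times\R\times\R .
\]
The reader may keep in mind the case $N=3$, $j=2$, in which $x''$ is absent.

Let $\rho_n=4^{-n^2}$ for $n\ge1$. Fix a continuous even function $\sigma\ge0$ on $\R$ that vanishes
outside the disjoint sets $\{\rho_n/2<|s|<2\rho_n\}$, $n\ge2$, and whose maximum on the set with index
$n$ is $\sigma(\rho_n)=2\rho_{n-1}$. Define
\[
\Omega=\{x\in B_1(0):x_N>\Phi(x)\},\qquad \Phi(x)=s^2(1+|x'|^2)+|x''|^2-\sigma(s).
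\]
This set is open, and $0\in\partial\Omega$. It is connected: by shrinking $x'$ and $x''$ to zero and
then raising $x_N$ if needed, we join any of its points to its convex subset
$\{x\in B_1:x'=0,\ x''=0,\ x_N>s^2\}$.

The floor of $\Omega$ has parallel trenches that accumulate at $s=0$. A plane almost parallel to them
avoids all but the smallest ones, and this gives $(F_j)$. On the other hand, each trench is much deeper
than the next ridge is high, which lets a positive lower bound travel from trench to trench down to the
origin.

\begin{lemma}
The domain $\Omega$ satisfies $(F_j)$.
\end{lemma}

\begin{proof}
Let $y\in\partial\Omega$ and $\delta>0$. It suffices to find a $j$-dimensional subspace $T$ and a
vector $w\ne0$ such that
\[
Z=\{x\in\ol\Omega\cap(y+T):\langle w,x-y\rangle\le0\}\subset B_\delta(y).
\]
By compactness, $(F_j)$ then holds with $r=1$, the vector $w/|w|$, and small $\lambda$ and $\theta$.

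If $|y|=1$, then $w=-y$ and any $T$ give $Z=\{y\}$. Otherwise $y=(y',y'',s_0,\Phi(y))$. We take
$w=(-2s_0^2y',-2y'',0,1)$, and we let $T$ be spanned by the $x''$-space, $e_N$ and
$e_1+\alpha e_{N-1}$.

If $s_0\neq0$, choose $\alpha=0$. For $x\in Z$ we have $s=s_0$ and
\[
0\ge\langle w,x-y\rangle=(x_N-\Phi(x))+s_0^2|x'-y'|^2+|x''-y''|^2 .
\]
The three terms are nonnegative, so $x=y$.

If $s_0=0$, choose $\alpha=\rho_n/4$. For $x\in Z$ we have $|s|=\alpha|x'-y'|\le\rho_n/2$, so
$\sigma(s)\le2\rho_n$. Moreover,
\[
0\ge\langle w,x-y\rangle\ge s^2+|x''-y''|^2-\sigma(s).
\]
Since $\sigma$ vanishes for $2\rho_{n+1}\le|s|\le\rho_n/2$, this forces $|s|<2\rho_{n+1}$. Consequently
\[
|x'-y'|\le8\rho_{n+1}/\rho_n,\qquad |x''-y''|^2\le2\rho_n,\qquad|\langle w,x-y\rangle|\le2\rho_n .
\]
The last two bounds control $x_N-y_N$, and all the bounds tend to zero. Thus $Z\subset B_\delta(y)$ for
large $n$.
\end{proof}

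\begin{proof}[Proof of Theorem \ref{teo.counter}]
For $n\ge2$ consider the horizontal and vertical strips
\begin{align*}
H_n&=\{x\in\ol B_1:\ x''=0,\ |s|\le\rho_n,\ x_N=2\rho_n^2\},\\
V_n&=\{x\in\ol B_1:\ x''=0,\ |s|=\rho_n,\ -\rho_{n-1}\le x_N\le2\rho_{n-1}^2\}.
\end{align*}
The set $H_n$ and each of the two components of $V_n$ lie in affine planes of dimension $N-j+1$. Their
points in $B_1$ belong to $\Omega$, because $\Phi<2\rho_n^2$ on $H_n\cap B_1$ and
$\Phi<2\rho_n^2-2\rho_{n-1}<-\rho_{n-1}$ on $V_n\cap B_1$.

Put $c_1=4\rho_1^4<1$ and $c_n=c_{n-1}/(1+2\rho_{n-1})$. Since $\sum\rho_n<\infty$, the numbers $c_n$
decrease to a limit $c>0$. The affine function $\ell_n(x)=c_n(1+x_N/\rho_{n-1})$ equals $0$ on the
lower edge of $V_n$ and $c_{n-1}$ on its upper edge. For $m\ge2$ let
\[
U_m(x)=\max\Big\{|x|^2,\ \max_{2\le n\le m}c_n\mathbf 1_{H_n}(x),\
\max_{2\le n\le m}\ell_n(x)\mathbf 1_{V_n}(x)\Big\}.
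\]
This function is upper semicontinuous, $U_m\le1$ in $\ol\Omega$, and $U_m=|x|^2$ on $\partial\Omega$.

We claim that each $x\in\Omega$ lies in a plane $P$ of dimension $N-j+1$ on which $U_m\ge f$ near $x$,
for some smooth convex $f$ with $f(x)=U_m(x)$. This is clear if $U_m(x)=|x|^2$. If $U_m(x)>|x|^2$, it
is enough to see that the maximum is attained by a strip that contains $x$ in its relative interior. So
suppose that it is attained by a strip having $x$ on an edge.
\begin{itemize}
\item It cannot be an edge $|s|=\rho_n$ of $H_n$, since there $x\in V_n$ and $\ell_n(x)>c_n$.
\item It cannot be the lower edge of $V_n$, where $\ell_n=0$, or the upper edge of $V_2$, where
$\ell_2=c_1=x_N^2\le|x|^2$.
\item If it is the upper edge of $V_n$ with $n\ge3$, then $x$ is in the relative interior of $H_{n-1}$,
which gives the same value $c_{n-1}$.
\end{itemize}
This proves the claim.

Regard $U_m$ as a function on $\ol Q$ that is independent of $t$, and let $U_m-\phi$ have a local
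maximum at $(x,t)\in Q$. Then $\phi_t(x,t)=0$. By the claim, $D^2\phi(x,t)$ is nonnegative on a
subspace of dimension $N-j+1$, so $\lambda_j(D^2\phi(x,t))\ge0$. Hence $U_m$ is a subsolution.

Suppose now that $u\in C(\ol Q)$ solves \eqref{eq.par} with $g=u_0=|x|^2$. Lemma \ref{lem.decay} with
$R=C=1$, evaluated at the point $2\rho_m^2e_N\in H_m$, gives
\[
c\le U_m(2\rho_m^2e_N)\le u(2\rho_m^2e_N,t)+2e^{-t}.
\]
Let $m\to\infty$. Since $u(0,t)=g(0)=0$, we obtain $c\le2e^{-t}$ for every $t>0$, a contradiction.
\end{proof}

\begin{remark}
The same argument applies to a solution that is independent of $t$. So \eqref{eq.ell} with $g=|x|^2$
has no continuous solution in this domain either. The elliptic results \cite[Theorems 1 and 4]{BR},
which assert solvability under $(F_j)$ and $(F_{N-j+1})$ or under a weaker condition, therefore also
need an additional hypothesis when $1<j<N$.
\end{remark}

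\end{document}
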